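# Disjoint paths on surfaces: a short proof of the linear-time algorithm and the kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Oh and Wiederrecht proved that $k$-Disjoint Paths on a surface of Euler genus $g$ can be solved in time $2^{O(k^2+g^2)}n$, and that it has kernels of size $\mathrm{poly}(k+g+\mathrm{tw})$ and $2^{O(k+g)}$. We give one short proof of all three statements. A single breadth-first layering lets us pass to an equivalent subgraph in which everything is radially close to a terminal. We then cut the surface open into one disc, where solvability depends only on the distances between boundary points. No planar disjoint-paths algorithm or kernel is used. The running time improves to $2^{O(k^2+g^2)}+2^{O(k+g)}n$.

## 1. Introduction

An *instance* consists of a simple $n$-vertex graph $G$, a cellular embedding of $G$ in a closed surface $\Sigma$ of Euler genus $g$ (orientable or not), and $k\ge1$ pairs $(s_i,t_i)$ of *terminals*. A *solution* is a family of $k$ vertex-disjoint paths, the $i$th joining $s_i$ to $t_i$. Two instances are *equivalent* if both or neither have a solution.

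We may assume the terminals are distinct: if $s_i=t_i$, move $t_i$ to a new pendant vertex, and if two pairs share a vertex, there is no solution. Put $\kappa=k+g$. By Euler's formula, $|E(G)|=O(n+g)$.

### Previous results

For planar graphs, Schrijver [13] gave an $n^{O(k)}$ algorithm, and Reed, Robertson, Schrijver and Seymour [11] gave a linear-time algorithm for fixed $k$. Lokshtanov et al. [9] obtained time $2^{O(k^2)}n^{O(1)}$, and Cho, Oh and Oh [4] obtained $2^{O(k^2)}n$. Włodarczyk and Zehavi [14] gave a kernel polynomial in $k$ and the treewidth $\mathrm{tw}$. The best known result for surfaces is the following.

**Theorem 1** (Cho, Oh, Wiederrecht [5]). *The problem can be solved in time $2^{O(k^2+g^2)}n$. It has a kernel of size polynomial in $k+g+\mathrm{tw}$, and a kernel of size $2^{O(k+g)}$.*

Their polynomial kernel has $O(\kappa^{12}\mathrm{tw}^{24})$ vertices. Their proof cuts the surface recursively into planar pieces. It then uses the irrelevant-vertex algorithm, frames, skeleton forests, weak linkages and data structures of [4], the cohomology algorithm of [13], and the kernel of [14].

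### What is new

We prove Theorem 1 without invoking any of these results. Apart from textbook facts, our only input is the following combinatorial theorem, on which [5] also relies.

**Theorem 2** (Mazoit [10, Theorem 1]; reproved by Cavallaro et al. [3]). *There is an explicit positive integer $\ell=2^{O(k+g)}$ with the following property. Let a graph $H$ with $k$ terminal pairs be drawn in $\Sigma$, not necessarily cellularly. Suppose that $\ell$ disjoint cycles of $H$ bound nested terminal-free discs, and that a vertex $v$ lies in the interior of the innermost one. If $H$ has a solution, then so does $H-v$.*

Call an integer $w$ *admissible* if $w\ge\min\{\mathrm{tw}(G)+2,\ 2\ell+1\}$.

**Theorem 3.** *Given an instance and an admissible $w$, we can*

1. *find a solution, or decide that there is none, in time $(\kappa w)^{O(\kappa)}+(\kappa w)^{O(1)}n$;*
2. *compute in time $(\kappa w)^{O(1)}n$ an equivalent instance, with the same surface and terminal pairs, that has $O(\kappa^{12}w^{18})$ vertices and edges.*

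Theorem 1 follows. The choice $w=\min\{2\ell+1,n+1\}$ gives running time $2^{O(k^2+g^2)}+2^{O(k+g)}n$, and a polynomial-time kernel of size $2^{O(k+g)}$. The choice $w=\mathrm{tw}+2$ gives a kernel of size $O(\kappa^{12}\mathrm{tw}^{18})$, and this case does not use Theorem 2. If the treewidth is not supplied, use an upper bound of order $\mathrm{tw}\log\mathrm{tw}$, which can be computed in polynomial time [2].

### Plan

The *radial graph* $R$ has a *node* for every vertex and every face of $G$, and an edge for every occurrence of a vertex on the boundary walk of a face. It is a bipartite quadrangulation of $\Sigma$, and each quadrangle has one edge of $G$ as a diagonal. The *depth* of an instance is the largest distance in $R$ from a node to its nearest terminal. Theorem 3 is the combination of two propositions.

**Proposition A.** *Given an admissible $w$, we can compute in time $O(w|E(G)|)$ an equivalent subgraph that is cellularly embedded in $\Sigma$ and has depth $O(\kappa w^3)$.*

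**Proposition B.** *An instance of depth $D$ can be solved in time $(\kappa D)^{O(\kappa)}+(\kappa D)^{O(1)}n$. In time $(\kappa D)^{O(1)}n$ it can be replaced by an equivalent instance of size $O((\kappa D)^6)$ with the same surface and terminal pairs.*

**Borrowed ideas.** Reducing radial distances and then cutting open to a disc is the plan of the planar kernel in [14], where edges are deleted one at a time. Lemmas 3 and 4 are standard rerouting arguments; compare [1, 8, 10]. Comparing a solution with reference paths in an annulus appears in [4, 9, 14]. Section 3 is a version of Schrijver's method [13], with involutions as generators so that orientability plays no role. Lemma 8 is related to the disc criterion of [12], and the propagation in Lemma 10 follows [7, 13]. The main new step is the thinning rule of Section 2.3, which needs only flows and local reachability tests.

## 2. Proof of Proposition A

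### 2.1 Levels, caps and tubes

The *level* $\lambda(z)$ of a node $z$ is half its distance in $R$ from the terminals. Vertices have integer levels and faces have half-integer levels. Every node has a *descending path* in $R$ to a terminal, along which the level drops by $\frac12$ at each step. An edge of $G$ is *horizontal* if its ends have the same level, and *vertical* otherwise.

Extend $\lambda$ linearly over the triangles of $G\cup R$. A *contour* is a component of $\lambda^{-1}(i+\frac14)$ for an integer $i$. It is a two-sided simple closed curve. It runs through faces of level $i+\frac12$ and meets $G$ only by crossing vertical edges.

A contour is *trivial* if it bounds a terminal-free disc. The maximal such discs are the *caps*, and they are pairwise disjoint. Every node in a cap has higher level than the boundary of the cap, since its descending path must get out. Hence a descending path never enters a cap.

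Cut $\Sigma$ along the nontrivial contours into *pieces*. Outside its caps, a piece has levels in a single interval $[i-\frac34,i+\frac14]$. A *layer* is a piece that is a terminal-free annulus whose two boundary contours have different levels. A *tube* is a maximal stack of consecutive layers. It is again an annulus, and we picture its lower-level boundary as the bottom.

All of this is computable in linear time. Each triangle meets at most one contour. To find the trivial contours, cut along all contours and repeatedly glue back terminal-free discs, recognised by their Euler characteristic.

**Lemma 1.** *A descending path meets at most $g+2k$ pieces that are not layers, and hence $O(\kappa)$ tubes.*

*Proof.* Puncture $\Sigma$ at the terminals. No piece is a terminal-free disc, so every piece now has Euler characteristic at most $0$. These characteristics sum to $2-g-2k$. Every piece met by the path, except the first and the last, has boundary contours of two different levels. Such a piece is a layer or has negative characteristic. ∎

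Every annulus $\Omega$ in the next two lemmas is closed and terminal-free, and its boundary meets $G$ only by crossing vertical edges. A *ring* of $\Omega$ is a cycle of horizontal edges in $\Omega$ that separates its two boundary curves. Rings of different levels are disjoint.

**Lemma 2.** *Let $i$ be an integer. If one boundary curve of $\Omega$ meets a face of level less than $i$, and the other meets a face of level greater than $i$, then $\Omega$ has a ring of level $i$. Each edge of this ring lies between faces of levels $i-\frac12$ and $i+\frac12$.*

*Proof.* The edges separating faces of level less than $i$ from faces of level greater than $i$ are horizontal, of level $i$. They form a subgraph with even degrees, which we decompose into cycles. An arc across $\Omega$ between the two given faces crosses this subgraph an odd number of times. So it crosses one of the cycles an odd number of times, and that cycle is a ring. ∎

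### 2.2 A solution with fewest vertical edges

Deleting vertices and edges cannot create a solution. So, for the analysis, assume that a solution exists and fix one, $L$, with the fewest vertical edges. The *segments* of $L$ in $\Omega$ are the components of $L\cap\Omega$. They are paths with both ends on the boundary of $\Omega$, and we treat these ends as vertices.

**Lemma 3.** *Let $C_1,\dots,C_{2w}$ be rings of $\Omega$ of distinct levels, listed in order starting from a boundary curve $c$.*

*(a) Fewer than $w$ segments meet both $C_1$ and $C_w$.*

*(b) No segment with both ends on $c$ meets $C_{2w}$.*

*Proof.* (a) Otherwise $L$ contains disjoint $C_1$–$C_w$ paths $A_1,\dots,A_w$ in $\Omega$, numbered in cyclic order. The sets $A_i\cup C_j$ are connected and pairwise intersect, so in any tree decomposition some bag meets them all. A set of fewer than $w$ vertices misses one of them. Hence $\mathrm{tw}(G)\ge w-1$.

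By admissibility, $w\ge2\ell+1$. Using fewer paths and rings, we may assume $w=2\ell+1$. For $i\le\ell$, let $O_i$ be the set of points strictly between $C_i$ and $C_{w+1-i}$ and strictly between $A_i$ and $A_{w+1-i}$, on the side containing $A_{\ell+1}$. Then $\overline{O_1}$ is a terminal-free disc and $\overline{O_{i+1}}\subseteq O_i$.

Between $C_\ell$ and $C_{\ell+1}$ the path $A_{\ell+1}$ has a vertical edge. Subdivide it by a vertex $v\in O_\ell$. The frontiers of the sets $O_i$ are disjoint subgraphs of $H=L\cup C_1\cup\dots\cup C_w$, and each contains a cycle around $v$. By Theorem 2, $H-v$ has a solution. All vertical edges of $H$ belong to $L$, so this solution has fewer vertical edges than $L$, a contradiction.

(b) Let $A$ be a segment with both ends on $c$ that has a vertex $v$ on $C_{j+1}$. Together with an arc of $c$, it bounds a disc in $\Omega$. Since $C_j$ separates $v$ from $c$, some subpath of $C_j$ in this disc joins the two components of $A-v$. Take a minimal such subpath.

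This subpath meets another segment, since otherwise we could shortcut $A$ along it and save a vertical edge. That segment lies in the disc. So it has both ends on $c$, meets $C_j$, and cuts off a smaller disc. Starting at $C_{2w}$ and repeating gives $w$ distinct segments that meet $C_1$ and $C_w$, contrary to (a). ∎

**Truncating the caps.** In every cap, with boundary at level $i+\frac14$ say, delete all vertices of level greater than $i+2w$.

No deleted vertex $v$ lies on $L$. To see this, turn the cap into an annulus by removing a small disc from a face at $v$. Lemma 2 gives rings of levels $i+1,\dots,i+2w$ that separate $v$ from the boundary of the cap, and Lemma 3(b) applies.

The new faces are incident only with vertices of level $i+2w$, so surviving vertices keep their levels. Each surviving vertex in a cap is still connected to the outside of the cap, along the boundaries of the faces on its descending path. Hence the new faces are discs. The caps, the tubes and $L$ are unchanged, and we call the new graph $G$ again.

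### 2.3 Thinning a tube

Fix a tube with $m$ layers, and put $r=\lfloor m/w\rfloor-4$. If $r\le10$, we leave the tube alone. Otherwise, let $C_1,\dots,C_m$ be the rings given by Lemma 2, one in each layer, from bottom to top. "Above" and "below" refer to position in the tube.

A *rail* is a $C_1$–$C_m$ path in the tube that meets each $C_i$ in a subpath.

**Lemma 4.** *If the tube contains $q$ disjoint $C_1$–$C_m$ paths, then it contains $q$ disjoint rails.*

*Proof.* A node strictly above $C_i$ has higher level than $C_i$. Otherwise its descending path could meet neither $C_i$ nor the top of the tube.

We claim that, for $1<i<m$, a path $A$ with both ends on $C_i$ and otherwise below $C_i$ meets $C_{i-1}$. Indeed, $A$ and an arc of $C_i$ bound a disc below $C_i$. Each edge of this arc is incident with a face of lower level, which by the first paragraph lies in the disc. The descending path of that face leaves the disc through a vertex of $A$ of lower level than $C_i$. By the first paragraph again, this vertex is on or below $C_{i-1}$. The claim follows.

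Choose the $q$ paths with the fewest edges outside the rings. A *return* at $C_i$ is a subpath that leaves $C_i$ and ends when it next meets $C_i$. Suppose there is one, and take $i$ least; then $1<i<m$. No path goes below $C_i$ after meeting it, for by the claim it would have a return at $C_{i-1}$.

So there is a return $A$ above $C_i$, bounding a disc with an arc $A'$ of $C_i$. No other path meets $A'$, because from there it could not reach $C_m$ without meeting $A$ or going below $C_i$. Rerouting along $A'$ instead of $A$ contradicts the choice of the paths. ∎

Rails are the directed $C_1$–$C_m$ paths once we forbid entering a ring $C_i$ from above or leaving it downwards. So at most $w$ flow augmentations find $p$ disjoint rails, with $p$ maximum subject to $p\le w$. Since faces are discs, some path joins $C_1$ to $C_m$ in the tube, and so $p\ge1$. For $1\le q\le p$, let $P^q$ consist of the first $q$ of these rails.

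**Heights.** Let $Q$ be a family of $q\ge1$ disjoint paths across an annulus. In the universal cover, number their lifts $\tilde Q_i$ $(i\in\mathbb Z)$ from left to right. Put $h_Q=i$ on $\tilde Q_i$, and $h_Q=i+\frac12$ between $\tilde Q_i$ and $\tilde Q_{i+1}$. Along an edge of $R$ the height changes by at most $\frac12$. One turn around the annulus adds $q$.

For fixed $q$, a walk in $R$ is *tight* if $h_{P^q}$ increases at every step. Thus each step goes from a face on the left of a rail of $P^q$ to that rail, or from the rail to a face on its right.

**Bands.** For $1\le j\le r$, the *band* $B_j$ is the closed annulus between $C_{(j+1)w}$ and $C_{(j+2)w}$. For $6\le j\le r-5$, its *window* is $B_{j-3}\cup\dots\cup B_{j+3}$. Such a band is *$q$-rigid* if its window contains both a tight walk from its bottom ring to its top ring and a tight walk from its top ring to its bottom ring. Otherwise it is *$q$-flexible*.

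> **Thinning rule.** Mark the first five and the last five bands. For each $q\le p$, mark all bands in the windows of the first $8q$ bands that are $q$-flexible, or of all such bands if there are fewer. Each maximal run of unmarked bands forms an annulus. Delete everything in its interior except the $p$ rails.

For each $q$, the reachability tests take linear time in total. The rule marks $O(w^2)$ bands.

**Lemma 5.** *If $B_j$ is $q$-flexible, then $P^q$ can be rerouted inside the window of $B_j$ so that the pairing of its bottom ends with its top ends is shifted cyclically by $+1$ or by $-1$.*

*Proof.* Write $P=P^q$. By symmetry, assume the window has no tight walk from bottom to top. Let $U$ consist of the faces below the window, together with the faces reachable from its bottom ring by tight walks in the window. On the faces of the cover, put $h'=h_P-1$ on lifts of $U$, and $h'=h_P$ elsewhere.

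Around any vertex $v$ of the window, the values of $h'$ differ by at most $1$. A failure would require $v$ to lie on a rail of $P$, with a face of $U$ on its left and a face outside $U$ on its right. But a face of $U$ on the left makes $v$ reachable from the bottom ring. Then $v$ is not on the top ring, and every face on its right is in $U$.

Let $E_i$ be the finite set of edges in the lifted window that separate the values $i-\frac12$ and $i+\frac12$ of $h'$. By the previous paragraph, the sets $E_i$ are pairwise vertex-disjoint. We have $h'=h_P-1$ below the window and $h'=h_P$ above it. Hence $E_i$ has odd degree exactly where $\tilde P_{i+1}$ enters the window and where $\tilde P_i$ leaves it, and so contains a path between these two vertices. Since $E_{i+q}$ is the translate of $E_i$ by one turn, these paths for $i=1,\dots,q$ project to disjoint paths. ∎

**Lemma 6.** *Let $B_j$ be $q$-rigid, and let $Q$ consist of $q$ disjoint paths across the tube. By replacing subpaths of $Q$ with subpaths of rails in the window, we can make $Q$ agree with $P^q$ on $B_j$ while every path keeps its ends.*

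*Proof.* Write $h=h_{P^q}$. We first show that two tight walks crossing one band in opposite directions share a node. Each has at least $2w$ edges, so $h$ increases by at least $w$ along it. Lift the upward walk, from $x$ to $x'$ say. Lift the downward walk, from $y'$ to $y$, so that $h(x')-q\le h(y')<h(x')$. Then
$$h(y)\ge h(y')+w\ge h(x')>h(x).$$
By the definition of a rail, $h$ is monotone along each lifted ring. So $y'$ is left of $x'$ on the top ring, while $y$ is right of $x$ on the bottom ring. The walks therefore meet.

Now let $X$ and $Y$ be tight walks crossing the window upwards and downwards. In $X$, and in the reverse of $Y$, take a subwalk crossing the lower three bands and a later subwalk crossing the upper three bands, each staying within those bands. Apply the previous paragraph to their crossings of $B_{j-3},B_{j-1},B_{j+1},B_{j+3}$. We obtain nodes $z_1,z_2,z_3,z_4$ that $X$ visits in this order and $Y$ visits in the reverse order.

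The closed tight walk $z_1\to z_2\to z_1$ contains a tight cycle $N$ in the lower three bands. Likewise, $z_3\to z_4\to z_3$ contains a tight cycle $N'$ in the upper three bands.

A tight cycle is a simple closed curve along which $h$ increases, so it makes exactly one turn. It therefore has $2q$ edges and meets $G$ in exactly $q$ vertices. Hence every path of $Q$ and of $P^q$ meets each of $N$ and $N'$ exactly once, and both families use all these vertices.

The function $h_Q-h$ is periodic, so it is well defined on the window. It cannot increase along a tight walk. It is therefore equal to a constant $s$ on the closed tight walk $z_1\to z_4\to z_1$, which contains $N$ and $N'$. Thus $\tilde Q_{i+s}$ and the $i$th lifted rail pass through the same vertex of the lift of $N$, and also through the same vertex of the lift of $N'$. Replace $Q$ by $P^q$ between $N$ and $N'$. ∎

**Lemma 7.** *After the thinning rule has been applied to every tube, there is still a solution.*

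*Proof.* We reroute $L$ in each tube separately. By Lemma 3(b), applied from both ends, segments with both ends on one boundary curve miss all bands. Let $Q$ be the family of the other segments, and let $q=|Q|$. By Lemmas 3(a) and 4, $q\le p$. We may assume $q\ge1$. It suffices to join the same pairs of ends by disjoint paths in $Q\cup B_1\cup\dots\cup B_r$ that avoid everything deleted.

Suppose fewer than $8q$ bands are $q$-flexible. Then every unmarked band is $q$-rigid, and we apply Lemma 6 to each in turn. Each application adds only parts of rails, so in the end the paths use only rails in all unmarked bands.

Otherwise, there are $q$ flexible bands whose windows are marked and pairwise disjoint. These windows also miss $B_1$ and $B_r$. Let $J$ be the union of the following five families:

1. the initial parts of the paths of $Q$, up to their first vertex on the top ring of $B_1$;
2. the rings $C_i$ in $B_1$;
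3. the parts of the rails of $P^q$ in $B_1\cup\dots\cup B_r$;
4. the rings $C_i$ in $B_r$;
5. the final parts of the paths of $Q$, from their last vertex on the bottom ring of $B_r$.

Nothing in $J$ is deleted. Each family consists of at least $q$ disjoint connected graphs, and each member meets every member of the next family. A set of fewer than $q$ vertices misses a member of each family. By Menger's theorem, $J$ contains $q$ disjoint paths from the bottom ends of $Q$ to its top ends. Between $B_1$ and $B_r$, these paths must be the $q$ rails.

Disjoint paths across an annulus preserve cyclic order, so their pairing differs from that of $Q$ by a cyclic shift. By Lemma 5, each of our $q$ windows offers an optional shift by $+1$ or by $-1$. The subset sums of $q$ such numbers cover all residues modulo $q$. So we can restore the pairing of $Q$. ∎

### 2.4 The depth

Each thinned annulus is divided by the rails into $p$ disc faces, where $1\le p\le w$. So the embedding remains cellular, and any two surviving vertices of this annulus are at radial distance $O(w)$.

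Take a surviving vertex and its descending path from before the thinning. Shortcut this path by a walk of length $O(w)$ in each thinned annulus that it meets. The resulting walk has

- $O(w)$ edges in the cap where it starts, if there is one;
- $O(1)$ further edges in each piece that is not a layer;
- $O(w^3)$ further edges in each tube.

The last bound holds because a tube has $O(w^2)$ thinned annuli, and $O(w^3)$ layers not contained in them. By Lemma 1, the depth is $O(\kappa w^3)$. The whole computation takes time $O(w|E(G)|)$. This proves Proposition A. ∎

## 3. Proof of Proposition B

### 3.1 Cutting to a disc and labelling by a tree

Take a breadth-first forest of $R$ rooted at the terminals. Add $2k-1$ edges to get a spanning tree. Add $g$ more edges to get a subgraph whose complement in $\Sigma$ is an open disc; this is the linear-time tree–cotree construction [6]. Then repeatedly delete leaves that are not terminals. The resulting graph $K$ has at most $(2k+g)(2D+1)$ edges. Let $b=O(\kappa D)$ be twice this bound.

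Cutting along $K$ gives a quadrangulated closed disc $\Delta$. Its nodes are *copies* of vertices and faces, and a node outside $K$ has just one copy. Let $\partial$ be the boundary cycle of $\Delta$, and let $d$ be distance in its quadrangulation. The length of $\partial$ is at most $b$. Every node is within distance $D$ of $\partial$, so all distances are at most $b$.

Let $W=\langle a_0,\dots,a_k\mid a_i^2=1\rangle$ be the group of words in which two adjacent equal letters cancel. Let $\mathcal T$ be its subdivided Cayley tree. Its nodes are the *elements* $x\in W$ and the *pairs* $\{x,xa_i\}$, and each pair is adjacent to its two elements. The pair $\{x,xa_i\}$ has *colour* $i$. Left multiplication by $W$ preserves colours and the tree distance $d_{\mathcal T}$.

A *labelling* of $\Delta$, or of $\partial$, maps face copies to elements and vertex copies to pairs so that
$$d_{\mathcal T}(\phi(y),\phi(y'))\le d(y,y')\qquad\text{for all }y,y'\text{ in its domain}.\tag{1}$$
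For a labelling of $\Delta$, this just says that adjacent nodes get adjacent labels.

A vertex copy on $\partial$ is *odd* if its two neighbours along $\partial$ have different labels. A labelling is *good* if:

- all copies of a vertex have the same colour, and this colour is $i$ for $s_i$ and $t_i$;
- a vertex has an odd number of odd copies if and only if it is a terminal.

Goodness depends only on the labels on $\partial$.

**Lemma 8.** *The instance has a solution if and only if $\partial$ has a good labelling. From a good labelling by words of length $O(b)$, a solution can be found in time $b^{O(1)}n$.*

*Proof.* Suppose we have a solution. Write $a_i$ on the edges of its $i$th path and give the vertices of that path colour $i$. Give all other vertices colour $0$. Fix a base face copy. Label each face copy by the product of the letters crossed by a curve in $\Delta$ that reaches it from the base and avoids vertices. This is well defined, because $\Delta$ is a disc and the product around an interior vertex is $1$ or $a_i^2=1$.

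The labels around a vertex copy of colour $i$ lie in one pair of colour $i$, which we take as its label. A copy is odd exactly when it is incident with one solution edge. So this labelling is good.

Conversely, let $\phi$ be a good labelling of $\partial$. We first extend it to $\Delta$. Root $\mathcal T$ at the end of an infinite ray, so that every node has a parent. Fix an integer function $\delta$ on $\mathcal T$ that drops by $1$ from each node to its parent. For a node $z$ of $\Delta$, choose $y\in\partial$ maximising
$$\delta(\phi(y))-d(y,z),$$
and let $\phi(z)$ be the $d(y,z)$-th ancestor of $\phi(y)$. For $z\in\partial$ we choose $y=z$, which (1) allows. By parity, face copies get elements and vertex copies get pairs.

Let $z,z'$ be adjacent, with choices $y,y'$. The two maxima, which are $\delta(\phi(z))$ and $\delta(\phi(z'))$, differ by at most $1$. If neither of $\phi(z),\phi(z')$ were an ancestor of the other, then
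$$d_{\mathcal T}(\phi(y),\phi(y'))\ge d(y,z)+2+d(y',z')>d(y,y'),$$
contrary to (1). Hence $\phi(z)$ and $\phi(z')$ are adjacent, and we have a labelling of $\Delta$. Computing it takes $b$ breadth-first searches and $b^{O(1)}$ time per node.

Call an edge of $G$ *used* if the two face copies of its quadrangle have different labels. Its two ends then have the same label, and so the same colour. The face labels around a vertex copy take at most two values. Hence a copy meets an odd number of used edges exactly when it is an odd boundary copy.

In $G$, the used edges therefore form a subgraph whose components are monochromatic and whose odd-degree vertices are exactly the terminals. The component of $s_i$ contains a second odd-degree vertex, which must be $t_i$. Choose an $s_i$–$t_i$ path in it, for each $i$. ∎

The equivalence in Lemma 8 uses neither the depth bound nor the simplicity of $G$. Thus **solvability depends only on $K$, the way $\partial$ is glued onto it, and the distances $d$ between nodes of $\partial$.**

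### 3.2 The kernel

Let $S$ be the union of $\partial$ and one shortest path in $\Delta$ between each two nodes of $\partial$. It is connected and has $O(b^3)$ edges. Discard the rest of the quadrangulation.

Each face of $S$ in $\Delta$ is bounded by a closed walk of some even length $2t$. Fill it with $t$ concentric rows of $2t$ quadrangles each, and join a new central node to every second node of the innermost cycle.

This creates no shortcut between nodes of $S$. A walk through a filling that avoids the centre projects to a walk along the face boundary that is no longer. A walk through the centre has length more than $2t$. So the distances between nodes of $\partial$ are unchanged.

Glue $\partial$ back together. We get a bipartite quadrangulation of $\Sigma$ of size $O(\sum t^2)=O(b^6)$. In each quadrangle, draw the diagonal between its two vertex nodes. This gives a cellularly embedded multigraph whose radial graph is the quadrangulation. By Lemma 8 it is equivalent to $G$. Subdividing every edge twice makes it simple. This is the required kernel, and it is computed in time $b^{O(1)}n$.

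### 3.3 The algorithm

After computing the distances between nodes of $\partial$, we look for a good labelling of $\partial$ in time independent of $n$. We guess $O(\kappa)$ labels and then compute the others.

The *special* nodes of $K$ are the terminals, the nodes of degree at least $3$, and the faces adjacent in $K$ to a special vertex. Their copies are the *corners*. Since $K$ has cycle rank $g$ and all its leaves are terminals, there are $O(\kappa)$ corners.

The cycle $\partial$ splits into two-edge paths centred at vertex corners, and *sides*. A side joins two face corners and has no corner in its interior. The sides are glued in pairs.

Suppose there is a solution. Let $\psi$ be its labelling from Lemma 8, based at a fixed face corner. All its labels are within distance $b$ of $1$ in $\mathcal T$. Let $y_0\dots y_t$ and $y_0'\dots y_t'$ be two sides, with $y_j$ glued to $y'_j$. The two copies of a vertex on these sides have the same colour, and both or neither are odd. By induction on $j$, the labelling $\phi=\psi$ therefore satisfies
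$$\phi(y_j')=\tau\,\phi(y_j)\quad(0\le j\le t),\qquad\text{where }\tau=\psi(y_0')\psi(y_0)^{-1}.\tag{2}$$

Conversely, any labelling $\phi$ of $\partial$ that satisfies (2) and agrees with $\psi$ on the corners is good. Goodness at special vertices depends only on corner labels, and at the other vertices it follows from (2).

**Lemma 9.** *In time $b^{O(\kappa)}$ we can list assignments of labels to the corners, one of which agrees with $\psi$.*

*Proof.* View the solution as a family of curves. Pull them off the sides wherever they touch without crossing. In $\Delta$ they then form at most $b$ non-crossing arcs, with ends on sides or at vertex corners. Call the sides and the vertex corners *ports*.

The labels of the face corners can be read off by walking around $\partial$ from the base and multiplying by $a_i$ at every end of an arc of path $i$. The label of a vertex corner is then determined by which path, if any, contains that vertex.

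While some arc has both ends on one side, take an innermost such arc and push it across that side. This cancels two adjacent equal letters on that side and on its partner, so no corner label changes. In the end every arc joins two different ports.

The joined pairs of ports form an outerplanar graph, so there are $O(\kappa)$ of them. Hence there are $b^{O(\kappa)}$ possibilities for the list of these pairs with their numbers of arcs.

Since the arcs do not cross, this list determines their order along every side, and so how they are glued into curves. Following the curves from the terminals tells us which path each arc belongs to. This gives all corner labels. We try every list and discard those for which this reconstruction fails. ∎

**Lemma 10.** *Given the corner labels of $\psi$, we can find in time $b^{O(1)}$ a labelling of $\partial$ that has these corner labels and satisfies (2).*

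*Proof.* Conditions (1) and (2) are $O(b^2)$ known constraints of the form
$$d_{\mathcal T}(\phi(y),\sigma\phi(y'))\le\rho,\qquad\sigma\in W.$$
The left side always has the same parity as $\rho$, and the unknown $\psi$ satisfies every constraint.

Start with the given corner labels, and with the label $1$ or $\{1,a_0\}$ at each other node. Raise each bound $\rho$ by an even number $O(b)$ so that all constraints hold. We restore the bounds in $O(b^3)$ rounds, each of which lowers one bound by $2$. Throughout, corner labels stay fixed and all labels stay within distance $b$ of $1$.

Let $\phi_0$ be the assignment at the start of a round, and suppose it violates the newly tightened constraint. Then $\phi_0(z)\ne\psi(z)$ at one of the two nodes $z$ of that constraint. Guess $z$ and the first two edges of the path from $\phi_0(z)$ to $\psi(z)$. There are $O(k)$ choices. Move the label of $z$ along these two edges.

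Assume the guess is right. We shall only move labels towards their values under $\psi$. So the current label $\phi(y)$ always lies on the path from $\phi_0(y)$ to $\psi(y)$.

Suppose a constraint is currently violated. Put $x=\phi(y)$ and $x'=\sigma\phi(y')$, so that $d_{\mathcal T}(x,x')\ge\rho+2$. Consider the concatenation of tree paths
$$\phi_0(y)\to x\to x'\to\sigma\phi_0(y').$$
It is longer than the distance between its ends. For an old constraint, that distance is at most $\rho$. For the tightened constraint it is $\rho+2$, and one of the two labels has already moved.

The concatenation therefore backtracks at $x$ or at $x'$, and we can see where without knowing $\psi$. By symmetry, say it backtracks at $x$. Then $x$ lies on the path from $x'$ to $\psi(y)$, so that path has length at least $\rho+2$. But $\sigma\psi(y')$ is within distance $\rho$ of $\psi(y)$. Hence the path from $x'$ to $\sigma\psi(y')$ begins with the first two edges towards $x$. Change $\phi(y')$ so that $x'$ moves along these two edges. This moves $\phi(y')$ two steps towards $\psi(y')$.

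With the right guess, this process satisfies all current constraints after at most $b^2$ moves. It never moves a corner label or leaves the ball of radius $b$ about $1$. We try all guesses, and end the round with the result of any run that has these properties. ∎

Run Lemma 10 on every assignment listed by Lemma 9, stopping a run if it fails or exceeds the time bound. Check whether each result is a good labelling. If a solution exists, some result is good. Any good labelling yields a solution by Lemma 8, which we apply only once. The total time is $b^{O(\kappa)}+b^{O(1)}n$.

This proves Proposition B, and with it Theorems 3 and 1. ∎
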